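\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\biort}{biort}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\cf}{cf}

\title[Where capturing stops]{Where capturing stops: biorthogonal systems in Banach spaces of density $\aleph_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capturing construction schemes yield nonseparable Asplund spaces without uncountable biorthogonal systems, and Brech and Koszmider forced such a space of density $\aleph_2$. We prove in ZFC that none has density $\aleph_3$ or more. The same bound holds for every Banach space with a weak$^*$ fragmentable dual ball, in particular for G\^ateaux smooth spaces. In such a space, for regular uncountable $\kappa$, any set spanning a subspace of density at least $\kappa^{++}$ contains $\kappa$ vectors which form a monotone basic sequence in a quotient. If the density is uncountable of countable cofinality, there is a biorthogonal system of full size. Every nonseparable space of this kind is a union of at most $\aleph_2$ hyperplanes.

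\smallskip
\noindent\textit{Keywords: construction scheme, capturing, biorthogonal system, Asplund space, fragmentability.}
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of Banach spaces rests on giving coordinates to vectors. In the separable world some form of coordinates is always at hand. One step higher, the matter passes to set theory, for a nonseparable space may lack even an uncountable biorthogonal system. This paper is about how large a space can be before such a failure becomes impossible.

Our starting point is the thesis of Cruz Chapital \cite{C} on the construction schemes of Todor\v{c}evi\'c \cite{T17}. Schemes assemble structures of size $\omega_1$ from finite pieces, and their capturing properties give objects which ZFC alone cannot provide. One of them is a compact scattered strong $S$-space $K$, obtained in \cite{C} from the axiom $CA_2$. For such a $K$, the Banach space $C(K)$ is a nonseparable Asplund space without uncountable biorthogonal systems (see \cite{BK}). The thesis closes by asking for a theory of capturing at higher cardinals. We determine exactly how far this application can be carried, whatever form that theory may take.

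Earlier work on spaces without uncountable biorthogonal systems can be sorted by density.
\begin{itemize}
\item \textbf{Density $\aleph_1$.} Examples were built by Kunen from CH (see \cite{N}), by Shelah from $\Diamond$ \cite{S85}, by Lopez-Abad and Todor\v{c}evi\'c by forcing \cite{LT}, and by Todor\v{c}evi\'c from capturing schemes \cite{T17}. Under Martin's Maximum there are no nonseparable examples \cite{T06}. Brech and Todor\v{c}evi\'c showed that the $P$-ideal dichotomy together with $\mathfrak b>\omega_1$ rules out the Asplund ones (see \cite{Br}).
\item \textbf{Density $\aleph_2$.} Brech and Koszmider \cite{BK} forced an Asplund example of the form $C(K)$. Their space also shows that a ZFC theorem of Todor\v{c}evi\'c cannot be improved at this density. That theorem gives uncountable \emph{semi}-biorthogonal systems in all spaces $C(K)$ of density greater than $\aleph_1$ (see \cite{T06} and the introduction of \cite{BK}).
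\item \textbf{Larger densities.} In a space without uncountable biorthogonal systems, countably many functionals separate the points. Hence its density is at most $\mathfrak c$. We know of no other ZFC bound in the literature, even for Asplund spaces.
\end{itemize}

Our main result gives a bound which does not depend on the continuum.

\begin{theorem}\label{main}
Let $X$ be a Banach space whose dual ball is fragmentable in the weak$^*$ topology, and let $\kappa$ be a regular uncountable cardinal. Suppose that the closed linear span of $S\subseteq X$ has density at least $\kappa^{++}$. Then there are a closed subspace $J$ of density at most $\kappa$ and a sequence $\langle y_\alpha\rangle_{\alpha<\kappa}$ in $S$ whose image in $X/J$ is a monotone basic sequence. In particular, the $y_\alpha$ are the vectors of a biorthogonal system.
\end{theorem}

Thus \emph{every Asplund space of density at least $\aleph_3$ has an uncountable biorthogonal system}, and by \cite{BK} the cardinal $\aleph_3$ is optimal. We do not know how to remove fragmentability, so the question for arbitrary Banach spaces is not settled here.

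The natural attempt at a proof is Mazur's method for basic sequences. One keeps a list of norming functionals and takes the next vector from their common kernel. This breaks down at stage $\omega$, where the kernel may be small. We run $\kappa^+$ copies of the attempt at once. In each round we choose test vectors outside all the small kernels, and every copy must revise its functionals so that they annihilate these vectors. Fragmentability ensures that the revisions of each functional come to an end. In a round where a copy revises nothing, its kernel already contains the test vectors, so it is large.

Correcting failures until a decreasing quantity stabilizes is the pattern of Shelah's proof of club guessing \cite{S94}. The selection of a suitable copy is a linear form of the closing-off argument behind the free set theorems of Kuratowski and Hajnal. Transfinite decompositions of fragmentable spaces are a standard tool (see \cite{R87}).

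\subsection*{Structure of the paper}
In \textbf{Section \ref{prelim}} we fix notation and recall the facts about fragmentability that we need. In \textbf{Section \ref{selectors}} we introduce stable selectors and use them to choose norming functionals. \textbf{Section \ref{construction}} contains the main construction. In \textbf{Section \ref{applications}} we give applications, and in \textbf{Section \ref{problems}} we list some problems. The chart below collects the applications, all of which are theorems of ZFC.

\medskip
\noindent
\begin{tabularx}{\textwidth}{|X|l|c|}
\hline
\textbf{Result} & \textbf{Dual ball} & \textbf{Number}\\
\hline\hline
$\dens(X)\leq\biort(X)^{++}$ & fragmentable & \ref{bound}\\
\hline
A biorthogonal system of size $\dens(X)$, if this cardinal is singular of countable cofinality & fragmentable & \ref{singular}\\
\hline
Fragmentable weak$^*$ compact subsets of $X^*$ have weight at most $\biort(X)^{++}$ & arbitrary & \ref{arbitrary}\\
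\hline
A nonseparable $X$ is a union of at most $\aleph_2$ hyperplanes & fragmentable & \ref{cover}\\
\hline
\end{tabularx}

\section{Preliminaries and Notation}\label{prelim}

\subsection{Set-theoretic notation}
The letter $\kappa$ always denotes a regular uncountable cardinal. Increasing and decreasing sequences need not be strictly so. If $C$ is a set of ordinals, then $C(\alpha)$ is its $\alpha$th element. We often use the fact that a decreasing sequence of reals or of ordinals, of regular uncountable length, is eventually constant.

\subsection{Banach spaces}
Banach spaces are real and infinite-dimensional. The dual ball $B_{X^*}$ always carries the weak$^*$ topology. We write $\lin A$ for the linear span of $A\subseteq X$ and $[A]$ for its closure. For a closed subspace $J$, the distance $d(x,J)$ is the norm of the image of $x$ in $X/J$, and $J^\perp$ is the set of functionals vanishing on $J$. A hyperplane is the kernel of a nonzero bounded functional.

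Let $\mu$ be an infinite cardinal. Every subspace of a space of density at most $\mu$ has density at most $\mu$. So does the closed span of $\mu$ many subspaces of density at most $\mu$.

\begin{definition}[Biorthogonal systems]
A family $\langle y_a,f_a\rangle_{a\in I}$ in $X\times X^*$ is a \emph{biorthogonal system} if $f_a(y_a)=1$ and $f_a(y_b)=0$ for all distinct $a,b\in I$. We let $\biort(X)$ be the supremum of the sizes of such systems. A family of vectors is \emph{minimal} if none of its members lies in the closed span of the others.
\end{definition}

By the Hahn--Banach theorem, the minimal families are exactly the families of vectors of biorthogonal systems. See \cite{HMVZ} for background.

\begin{definition}[Monotone sequences]
Let $J$ be a closed subspace of $X$. A sequence $\langle y_\alpha\rangle_{\alpha<\kappa}$ in $X\setminus J$ is \emph{monotone modulo $J$} if
$$d(u,J)\leq d(u+v,J)$$
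whenever $\beta<\kappa$, $u\in\lin\{y_\alpha:\alpha<\beta\}$ and $v\in\lin\{y_\alpha:\alpha\geq\beta\}$. This is what it means for its image in $X/J$ to be a monotone basic sequence.
\end{definition}

\begin{lemma}\label{monmin}
Let $\langle y_\alpha\rangle_{\alpha<\kappa}$ be monotone modulo $J$. If $\beta<\kappa$ and $w\in\lin\{y_\alpha:\alpha\neq\beta\}$, then
$$d(y_\beta+w,J)\geq\tfrac12\, d(y_\beta,J)>0.$$
In particular, the sequence is minimal.
\end{lemma}

\begin{proof}
Write $w=u+v$, where $u$ involves only indices below $\beta$ and $v$ only indices above $\beta$. By monotonicity, both $d(u,J)$ and $d(u+y_\beta,J)$ are at most $d(y_\beta+w,J)$. Their sum is at least $d(y_\beta,J)$.
\end{proof}

\subsection{Fragmentability}
The next notion is due to Jayne and Rogers \cite{JR}.

\begin{definition}[Fragmentable spaces]
A metric $\varrho$ on a topological space $K$ \emph{fragments} $K$ if, for every $\varepsilon>0$, each nonempty subset of $K$ has a nonempty relatively open subset of $\varrho$-diameter less than $\varepsilon$. No other relation between $\varrho$ and the topology is required. We call $K$ \emph{fragmentable} if some metric fragments it.
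\end{definition}

We quote the following results. They serve only to supply spaces to which our theorems apply.

\begin{theorem}\label{examples}
The ball $B_{X^*}$ is fragmentable in each of the following cases.
\begin{enumerate}
\item $X$ is an Asplund space. In this case the dual norm fragments $B_{X^*}$ \textup{(Namioka and Phelps \cite{NP})}.
\item $X$ has an equivalent G\^ateaux smooth norm \textup{(Ribarska \cite{R92})}.
\item $X=C(L)$ for a fragmentable compact Hausdorff space $L$ \textup{(Ribarska \cite{R87})}.
\end{enumerate}
\end{theorem}

\section{Stable selectors}\label{selectors}

When a closed set shrinks, a point chosen from it may be lost and has to be replaced. We want a rule of choice for which this cannot go on forever.

\begin{definition}[Stable selector]
Let $K$ be a compact Hausdorff space. A \emph{selector} on $K$ is a function $s$ which assigns to each nonempty closed $W\subseteq K$ a point $s(W)\in W$. It is \emph{stable} if $\langle s(W_\xi)\rangle_{\xi<\kappa}$ is eventually constant for every regular uncountable $\kappa$ and every decreasing sequence $\langle W_\xi\rangle_{\xi<\kappa}$ of nonempty closed sets.
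\end{definition}

\begin{proposition}\label{selector}
Every fragmentable compact Hausdorff space has a stable selector.
\end{proposition}

\begin{proof}
Let $\varrho$ fragment $K$. For each $n\in\omega$ we define a decreasing transfinite sequence of closed sets $K^n_\alpha$. We put $K^n_0=K$ and take intersections at limit stages. If $K^n_\alpha\neq\emptyset$, we obtain $K^n_{\alpha+1}$ by removing from $K^n_\alpha$ a nonempty relatively open set of diameter less than $2^{-n}$. This process eventually reaches the empty set.

Let $W\subseteq K$ be closed and nonempty. By compactness, the least $\alpha$ with $W\cap K^n_\alpha=\emptyset$ is not a limit ordinal. Hence there is a largest $\alpha$ with $W\cap K^n_\alpha\neq\emptyset$, which we call $r_n(W)$. Put
$$P_n(W)=W\cap K^n_{r_n(W)}.$$
This set is closed and nonempty. It misses $K^n_{r_n(W)+1}$, so its diameter is less than $2^{-n}$.

\smallskip
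\noindent\underline{Claim}: If a sequence $\langle W_\xi\rangle_{\xi<\kappa}$ of nonempty closed sets is decreasing from some point on, then so is $\langle P_n(W_\xi)\rangle_{\xi<\kappa}$.

\begin{proof}[Proof of claim]
If $W'\subseteq W$, then $r_n(W')\leq r_n(W)$. Hence the ordinals $r_n(W_\xi)$ are eventually equal to some $r$. From that point on, $P_n(W_\xi)=W_\xi\cap K^n_r$.
\end{proof}

Now let $W^0=W$ and $W^{n+1}=P_n(W^n)$. The set $\bigcap_n W^n$ is nonempty by compactness and has diameter $0$. We define $s(W)$ to be its only point.

Let $\langle W_\xi\rangle_{\xi<\kappa}$ be a decreasing sequence of nonempty closed sets. By the claim and induction, for each $n$ there is $\xi_n<\kappa$ such that $\langle W^n_\xi\rangle_{\xi_n\leq\xi<\kappa}$ is decreasing. Put $\eta=\sup_n\xi_n<\kappa$. For every $\xi\geq\eta$ we have
$$s(W_\xi)\in\bigcap_{n} W^n_\xi\subseteq\bigcap_{n} W^n_\eta=\{s(W_\eta)\}.$$
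Therefore $s$ is stable.
\end{proof}

For the rest of this section and in the next one, we fix a Banach space $X$ and a stable selector $s$ on $B_{X^*}$. Fragmentability will play no further role in the construction.

\begin{definition}[The function $\varphi$]
Given $x\in X$ and a closed subspace $J$, let
$$W(x,J)=\{f\in B_{X^*}\cap J^\perp : f(x)=d(x,J)\}.$$
This set is weak$^*$ closed, and it is nonempty by the Hahn--Banach theorem. We define $\varphi(x,J)=s(W(x,J))$.
\end{definition}

\begin{lemma}\label{stable}
Let $\langle J_\xi\rangle_{\xi<\kappa}$ be an increasing sequence of closed subspaces, let $J=[\bigcup_{\xi<\kappa}J_\xi]$ and let $x\in X$. Then $\langle\varphi(x,J_\xi)\rangle_{\xi<\kappa}$ is eventually constant, and its eventual value belongs to $W(x,J)$.
\end{lemma}

\begin{proof}
The numbers $d(x,J_\xi)$ are decreasing with infimum $d(x,J)$. So they are equal to $d(x,J)$ from some point on. From that point on the sets $W(x,J_\xi)$ are decreasing, and stability shows that $\varphi(x,J_\xi)$ is eventually equal to some $f$. This $f$ lies in $B_{X^*}$, vanishes on every $J_\xi$ and satisfies $f(x)=d(x,J)$.
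\end{proof}

\section{The main construction}\label{construction}

Our copies of Mazur's method will work modulo growing subspaces. The following lemma prevents these subspaces from swallowing the vectors that we choose. It holds in every Banach space.

\begin{lemma}\label{closing}
Let $\langle Z_i\rangle_{i<\kappa^+}$ and $\langle J_i\rangle_{i<\kappa^+}$ be increasing sequences of closed subspaces of $X$. Suppose that each $J_i$ has density at most $\kappa$, and that $J_i=[\bigcup_{j<i}J_j]$ for limit $i$. Put $Z=\bigcup_{i<\kappa^+}Z_i$. Then there is a club of $i<\kappa^+$ such that
$$d(x,Z_i)\leq 2\,d(x,J_i)\quad\text{for all }x\in Z.$$
\end{lemma}

\begin{proof}
For each $j$ choose a dense $D_j\subseteq J_j$ of size at most $\kappa$. For any $u\in X$, the numbers $d(u,Z_i)$ are eventually equal to $d(u,Z)$. Hence there is $h(j)<\kappa^+$ such that $d(u,Z_{h(j)})=d(u,Z)$ for all $u\in D_j$.

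Let $i$ be a nonzero limit ordinal closed under $h$. Then $D=\bigcup_{j<i}D_j$ is dense in $J_i$. For $x\in Z$ and $u\in D$,
$$d(x,Z_i)\leq\|x-u\|+d(u,Z_i)=\|x-u\|+d(u,Z)\leq 2\|x-u\|.$$
Taking the infimum over $u\in D$ gives the result.
\end{proof}

We prove slightly more than Theorem \ref{main} requires. The extra information is needed for singular densities, and at a first reading one may take $\Lambda=\{\kappa^+\}$ and $Y=\{0\}$.

\begin{proposition}\label{key}
Let $\Lambda$ be a nonempty countable set of cardinals, all at least $\kappa^+$. Call $A\subseteq X$ \emph{large} if $\dens[A]>\mu$ for every $\mu\in\Lambda$. Let $S\subseteq X$ be large and let $Y$ be a closed subspace of density at most $\kappa$. Then there are a closed subspace $J\supseteq Y$ of density at most $\kappa$, a sequence $\langle y_\alpha\rangle_{\alpha<\kappa}$ in $S$, and large sets $A_\beta\subseteq S$ for $\beta<\kappa$, such that:
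\begin{enumerate}
\item[(a)] $y_\alpha\notin J$ for every $\alpha<\kappa$.
\item[(b)] $y_\alpha\in A_\beta$ whenever $\beta\leq\alpha<\kappa$.
\item[(c)] $d(u,J)\leq d(u+v,J)$ whenever $\beta<\kappa$, $u\in\lin\{y_\alpha:\alpha<\beta\}$ and $v\in\lin A_\beta$.
\end{enumerate}
In particular, $\langle y_\alpha\rangle_{\alpha<\kappa}$ is monotone modulo $J$.
\end{proposition}

\begin{proof}
By recursion on $\xi<\kappa$ we choose a countable set $T_\xi\subseteq S$ of test vectors and a sequence $\langle y^\xi_i\rangle_{i<\kappa^+}$ in $S$. We think of $\xi$ as a round and of $i$ as a copy. For $\xi\leq\kappa$ and $i<\kappa^+$, the choices made before round $\xi$ determine the following objects:
\begin{align*}
J^\xi_i&=\Big[\,Y\cup\bigcup_{\zeta<\xi}T_\zeta\cup\{y^\zeta_j:\zeta<\xi,\ j<i\}\,\Big],\\
E^\xi_i&=\text{the set of rational linear combinations of }\{y^\zeta_i:\zeta<\xi\},\\
A^\xi_i&=\{y\in S:\varphi(x,J^\xi_i)(y)=0\text{ for all }x\in E^\xi_i\}.
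\end{align*}
Note that $J^\xi_i$ has density at most $\kappa$ and is increasing in both indices. Also, $|E^\xi_i|<\kappa$ when $\xi<\kappa$.

\smallskip
\noindent\underline{Round $\xi$}: For $\mu\in\Lambda$, let $V_\mu$ be the closed span of the union of those sets $A^\xi_i$, with $i<\kappa^+$, for which $\dens[A^\xi_i]\leq\mu$. Since $\kappa^+\leq\mu$, the space $V_\mu$ has density at most $\mu$. As $S$ is large, we can pick $z_\mu\in S\setminus V_\mu$. Let $T_\xi=\{z_\mu:\mu\in\Lambda\}$. By the definition of $V_\mu$, for each $i<\kappa^+$,
\begin{equation}\label{test}
\text{if }T_\xi\subseteq A^\xi_i,\text{ then }A^\xi_i\text{ is large.}
\end{equation}
Next we choose the vectors $y^\xi_i$ by recursion on $i$. Once $y^\xi_j$ has been chosen for all $j<i$, the space $J^{\xi+1}_i$ is determined. It has density at most $\kappa$, so it contains no large set. We can therefore choose $y^\xi_i\in S$ so that
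\begin{equation}\label{choice}
y^\xi_i\notin J^{\xi+1}_i,\qquad\text{and}\qquad y^\xi_i\in A^\xi_i\ \text{ if }A^\xi_i\text{ is large.}
\end{equation}
This completes the recursion.

\smallskip
\noindent\underline{Claim 1}: There is $i<\kappa^+$ such that $y^\xi_i\notin J^\kappa_i$ for every $\xi<\kappa$.

\begin{proof}[Proof of claim]
Fix $\xi<\kappa$ and apply Lemma \ref{closing} to the sequences $\langle J^{\xi+1}_i\rangle_{i<\kappa^+}$ and $\langle J^\kappa_i\rangle_{i<\kappa^+}$. The second one is continuous at limits by its definition. Since $y^\xi_i\in J^{\xi+1}_{i+1}$, we obtain a club of $i$ for which
$$2\,d(y^\xi_i,J^\kappa_i)\geq d(y^\xi_i,J^{\xi+1}_i)>0.$$
The intersection of $\kappa$ many clubs in $\kappa^+$ is nonempty, and any of its members works.
\end{proof}

Fix such an $i$ and put $J=J^\kappa_i=[\bigcup_{\xi<\kappa}J^\xi_i]$. By Lemma \ref{stable}, for each $x\in E^\kappa_i$ there are $\eta(x)<\kappa$ and $f_x\in W(x,J)$ such that
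$$\varphi(x,J^\xi_i)=f_x\quad\text{whenever }\eta(x)\leq\xi<\kappa.$$
The sets $E^\xi_i$, for $\xi<\kappa$, form a continuous increasing sequence of sets of size less than $\kappa$. Hence there is a club $C\subseteq\kappa$ such that $\eta(x)\leq\xi$ whenever $\xi\in C$ and $x\in E^\xi_i$. Consequently,
\begin{equation}\label{kernel}
A^\xi_i=\{y\in S:f_x(y)=0\text{ for all }x\in E^\xi_i\}\quad\text{for every }\xi\in C.
\end{equation}
In particular, the sets $A^\xi_i$ are decreasing as $\xi$ runs through $C$.

\smallskip
\noindent\underline{Claim 2}: If $\xi\in C$, then $A^\xi_i$ is large and $y^\xi_i\in A^\xi_i$.

\begin{proof}[Proof of claim]
Every $f_x$ vanishes on $J$, and $T_\xi\subseteq S\cap J$. So $T_\xi\subseteq A^\xi_i$ by \eqref{kernel}. Then $A^\xi_i$ is large by \eqref{test}, and it contains $y^\xi_i$ by \eqref{choice}.
\end{proof}

We define $y_\alpha=y^{C(\alpha)}_i$ and $A_\beta=A^{C(\beta)}_i$. Condition (a) is Claim 1. By Claim 2, each $A_\beta$ is large, and $y_\alpha\in A_\alpha\subseteq A_\beta$ for $\beta\leq\alpha$. This gives (b).

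By continuity, it is enough to check (c) when $u$ is a rational combination of $\{y_\alpha:\alpha<\beta\}$. In that case $u\in E^{C(\beta)}_i$, so $f_u$ vanishes on $A_\beta$ by \eqref{kernel}. Since $f_u\in W(u,J)$, for each $v\in\lin A_\beta$ we get
$$d(u+v,J)\geq f_u(u+v)=f_u(u)=d(u,J).$$
Finally, (a), (b) and (c) together show that the sequence is monotone modulo $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{selector}, $B_{X^*}$ has a stable selector. Apply Proposition \ref{key} with $\Lambda=\{\kappa^+\}$ and $Y=\{0\}$. The resulting sequence is monotone modulo $J$, and it is minimal by Lemma \ref{monmin}.
\end{proof}

\section{Applications}\label{applications}

\subsection{The density of spaces with few biorthogonal systems}

\begin{theorem}\label{bound}
If $B_{X^*}$ is fragmentable, then $\dens(X)\leq\biort(X)^{++}$. In particular, an Asplund space or a G\^ateaux smooth space of density at least $\aleph_3$ has an uncountable biorthogonal system.
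\end{theorem}

\begin{proof}
The cardinal $\biort(X)$ is infinite, so $\kappa=\biort(X)^+$ is regular and uncountable. If $\dens(X)\geq\kappa^{++}$, then Theorem \ref{main} with $S=X$ gives a biorthogonal system of size $\kappa$, which is absurd. The second assertion follows from Theorem \ref{examples}.
\end{proof}

Brech and Koszmider \cite{BK} proved it consistent that some Asplund space of density $\aleph_2$ has no uncountable biorthogonal system. So the threshold is now known exactly.

\begin{corollary}
If ZFC is consistent, then $3$ is the least $n$ for which ZFC proves that every Asplund space of density at least $\aleph_n$ has an uncountable biorthogonal system.
\end{corollary}

\begin{remark}
The Banach space obtained from $CA_2$ in \cite{C} thus has a consistent analogue at $\omega_2$ and none at $\omega_3$. A capturing principle over $\omega_3$ strong enough to produce one would be inconsistent, however large the continuum is.
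\end{remark}

\subsection{Singular densities}

Theorem \ref{bound} shows that $\biort(X)=\dens(X)$ when $B_{X^*}$ is fragmentable and the density is a limit cardinal. At countable cofinality the supremum is attained.

\begin{theorem}\label{singular}
Suppose that $B_{X^*}$ is fragmentable and that $\lambda$ is a singular cardinal of countable cofinality. Then every $S\subseteq X$ with $\dens[S]=\lambda$ has a minimal subset of size $\lambda$. In particular, every Asplund space of density $\aleph_\omega$ has a biorthogonal system of size $\aleph_\omega$.
\end{theorem}

\begin{proof}
Let $\langle\mu_n\rangle_{n\in\omega}$ be a strictly increasing sequence of infinite cardinals with supremum $\lambda$. We build sets $S=S_0\supseteq S_1\supseteq\cdots$ with $\dens[S_n]=\lambda$, together with sets $I_n\subseteq S_n$ of size $\mu_n$, such that
\begin{equation}\label{step}
y\notin\Big[\,\bigcup_{m<n}I_m\cup(I_n\setminus\{y\})\cup S_{n+1}\Big]\quad\text{for every }y\in I_n.
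\end{equation}

Suppose that $S_n$ and $\langle I_m\rangle_{m<n}$ have been defined. Apply Proposition \ref{key} to $S_n$ with
$$\kappa=\mu_n^+,\qquad\Lambda=\{\mu_m:m\geq n+2\},\qquad Y=\Big[\bigcup_{m<n}I_m\Big].$$
Here a subset of $S$ is large exactly when its closed span has density $\lambda$. Put $I_n=\{y_\alpha:\alpha<\mu_n\}$ and $S_{n+1}=A_{\mu_n}$. Let $y\in I_n$, $w\in\lin(I_n\setminus\{y\})$ and $v\in\lin S_{n+1}$. By condition (c) and Lemma \ref{monmin},
$$d(y+w+v,J)\geq d(y+w,J)\geq\tfrac12\,d(y,J)>0.$$
As $Y\subseteq J$, this proves \eqref{step}.

Since $I_m\subseteq S_{n+1}$ for all $m>n$, it follows from \eqref{step} that $\bigcup_n I_n$ is minimal. It has size $\lambda$.
\end{proof}

\subsection{Arbitrary Banach spaces}

Theorem \ref{main} finds its vectors inside a prescribed set. This allows us to pull biorthogonal systems back along operators, and so to say something about every Banach space.

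\begin{theorem}\label{arbitrary}
Let $X$ be any Banach space, and let $L\subseteq X^*$ be weak$^*$ compact and fragmentable. Then the weight of $L$ is at most $\biort(X)^{++}$.
\end{theorem}

\begin{proof}
Let $\kappa=\biort(X)^+$ and suppose that $L$ has weight at least $\kappa^{++}$. The set $L$ is norm bounded, so evaluation defines a bounded operator $R:X\to C(L)$. The functions in the range $S$ of $R$ separate the points of $L$, and so do those in any dense subset of $[S]$. Since $L$ is compact, it follows that $\dens[S]\geq\kappa^{++}$.

By Theorem \ref{examples}(3), we may apply Theorem \ref{main} to $S\subseteq C(L)$. We obtain a biorthogonal system $\langle Rx_\alpha,g_\alpha\rangle_{\alpha<\kappa}$ in $C(L)$. Then $\langle x_\alpha,g_\alpha\circ R\rangle_{\alpha<\kappa}$ is a biorthogonal system in $X$, contrary to the choice of $\kappa$.
\end{proof}

\subsection{Coverings by hyperplanes}

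G{\l}odkowski and Koszmider \cite{GK} studied the least number of hyperplanes needed to cover a nonseparable Banach space. Their general upper bound in ZFC is $\mathfrak c$. They obtained the value $\aleph_1$ for several classes, among them the nonseparable spaces $C(K)$ with $K$ scattered. Stable selectors give an absolute bound for all spaces with a fragmentable dual ball.

\begin{theorem}\label{cover}
Suppose that $B_{X^*}$ is fragmentable and $\dens(X)\geq\kappa^+$. Then there is a family of at most $\kappa^+$ hyperplanes such that every subset of $X$ of size at most $\kappa$ lies in one of them. In particular, every nonseparable space with a fragmentable dual ball is a union of at most $\aleph_2$ hyperplanes.
\end{theorem}

\begin{proof}
Fix a stable selector on $B_{X^*}$ and the associated function $\varphi$. Choose $\langle x_i\rangle_{i<\kappa^+}$ so that $x_i\notin Z_i$, where $Z_i=[\{x_j:j<i\}]$. For a closed subspace $Y$ of density at most $\kappa$, let $J_i(Y)=[Y\cup Z_i]$ and
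$$\Phi(Y)=\{\varphi(x_i,J_i(Y)):i<\kappa^+\text{ and }x_i\notin J_i(Y)\}.$$
The members of $\Phi(Y)$ are nonzero. We claim that for some $Y$ their kernels form the desired family.

Suppose not. Then we can build an increasing sequence $\langle Y_\xi\rangle_{\xi<\kappa}$ of closed subspaces of density at most $\kappa$ such that no member of $\Phi(Y_\xi)$ vanishes on $Y_{\xi+1}$. Let $Y=[\bigcup_{\xi<\kappa}Y_\xi]$. By Lemma \ref{closing} there is $i$ with
$$2\,d(x_i,J_i(Y))\geq d(x_i,Z_i)>0.$$
Hence $\varphi(x_i,J_i(Y_\xi))\in\Phi(Y_\xi)$ for every $\xi<\kappa$. By Lemma \ref{stable}, for large $\xi$ this functional vanishes on $J_i(Y)$, which contains $Y_{\xi+1}$. This is a contradiction.

For the last assertion, take $\kappa=\omega_1$ if $\dens(X)\geq\aleph_2$. A space of density $\aleph_1$ is a union of $\aleph_1$ separable closed subspaces, each of which lies in a hyperplane.
\end{proof}

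A subset of $X$ of size $\dens(X)$ is \emph{overcomplete} if each of its subsets of that size is linearly dense in $X$ (see \cite{K}).

\begin{corollary}
If $B_{X^*}$ is fragmentable and $\cf(\dens(X))>\aleph_2$, then $X$ has no overcomplete set.
\end{corollary}

\begin{proof}
Cover $X$ by at most $\aleph_2$ hyperplanes. Given a set of size $\dens(X)$, one of these hyperplanes contains $\dens(X)$ of its members.
\end{proof}

\section{Open problems}\label{problems}

The main question left open is whether any geometric hypothesis is needed.

\begin{problem}
Does every Banach space of density at least $\aleph_3$ have an uncountable biorthogonal system? Is this true at least for density $\aleph_\omega$?
\end{problem}

By Proposition \ref{key}, the dual ball of a counterexample has no stable selector. By Theorem \ref{arbitrary}, all fragmentable weak$^*$ compact subsets of its dual have weight at most $\aleph_2$. These are the constraints that a higher capturing construction of such a space would have to meet.

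In the proof of Theorem \ref{singular} we never had to intersect infinitely many of the sets $S_n$. At uncountable cofinality this cannot be avoided.

\begin{problem}
Does every Asplund space of density $\aleph_{\omega_1}$ have a biorthogonal system of size $\aleph_{\omega_1}$?
\end{problem}

Finally, our stabilization argument needs uncountably many rounds, and this is why $\aleph_2$ appears in Theorem \ref{cover}.

\begin{problem}
Is every nonseparable Banach space with a fragmentable dual ball a union of $\aleph_1$ hyperplanes?
\end{problem}

\end{document}
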